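\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Generalized eigenspaces and formal $q$-difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{cor}{Corollary}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Bal}{{\cal B}^{al}_q}
\newcommand{\Bf}{{\cal B}^{f}_q}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of the Soibelman--Vologodsky
classification of formal $q$-difference modules. It treats all slopes at
once and never leaves the field of Laurent series.

\section{Introduction}

Let $V$ be a finite-dimensional vector space over $\C((z))$, and let $\xi$ be
an additive bijection of $V$ with $\xi f(z)=f(qz)\xi$, where $q\in\C^{\ast}$
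is not a root of unity. Such pairs form a category $\Bal$, which appears in
[SV] as a formal version of the category of coherent sheaves on
$\C^{\ast}/q^{\Z}$. An object is called {\it integral} if it has a
$\C[[z]]$-lattice $L$ with $\xi L=L$. The full subcategory $\Bf$ of integral
objects was described by Baranovsky and Ginzburg [BG]. Soibelman and Vologodsky
proved that $\Bal$ is equivalent to the category of $\Q$-graded objects of
$\Bf$ ([SV], Theorem 4 in the numbering of the arXiv version). Their paper does
not designate a main theorem. We take it to be this one, whose proof is much
the longest there.

The proof in [SV] first classifies integral objects by modifying lattices and
lifting eigenspaces. It then decomposes a general object on a ramified
covering, and returns to the base by means of a push-forward and a ``tensor
quotient'' of categories. The other proofs known to us rest on factoring a
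difference operator along its Newton polygon. This gives the decomposition by
slopes [Sa], after which pure modules are reduced to integral ones by
ramification and descent ([PR], Section 1; see [DV] for $|q|=1$). The recent
paper [BP] relies on these results. A short self-contained account is given in
[SG], Section 2.1, but it classifies modules only after a root of $z$ has been
adjoined.

Here we write down the equivalence directly. It sends $V$ to the generalized
eigenspaces of the operators $z^{-k}\xi^n$, and its inverse is induction. The
point is that both functors are exact, so that everything can be checked on
simple objects. There it comes down to one triangular system of linear
equations. We need no ramified covering, descent, factorization theorem, cyclic
vector lemma or modification of lattices. The decomposition by slopes and the
description of $\Bf$, which the earlier proofs have to establish on the way,
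come out as consequences. The argument works over any algebraically closed
field.

Section 2 contains the proof, which uses only elementary module theory,
followed by its consequences and an account of the ideas borrowed. Section 3 is
a separate supplement on the two analytic theorems announced in the
introduction of [SV].

\section{Formal $q$-difference modules}

\subsection{Categories $\Bal$ and ${\cal N}$}

Let $K$ be an algebraically closed field, and let $q\in K^{\ast}$ have infinite
order. Put $F=K((z))$ and $A=F[\xi,\xi^{-1}]$, where $\xi f(z)=f(qz)\xi$. Then
$\Bal$ is the category of left $A$-modules of finite dimension over $F$. Its
objects have finite length. Comparing extreme powers of $\xi$ and dividing with
remainder, one sees that $A$ has no zero divisors, and that for
$P=\sum_{j=0}^{r}f_j\xi^j$ with $f_0f_r\neq0$ the classes of
$1,\xi,\dots,\xi^{r-1}$ form an $F$-basis of $A/AP$.

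We always write $\lambda\in\Q$ as $k/n$ in lowest terms, with $n>0$. For
$\alpha=(\lambda,a)\in\Q\times K^{\ast}$ put
$$u_{\lambda}=z^{-k}\xi^n,\qquad t_{\alpha}=u_{\lambda}-a,\qquad
E_{\alpha}=A/At_{\alpha}.$$
Thus $\dim_F E_{\alpha}=n$.

Choose a set $\Sigma\subset K^{\ast}$ of representatives of $K^{\ast}/q^{\Z}$,
and put $I=\Q\times\Sigma$. Let ${\cal N}$ be the category of
finite-dimensional graded $K$-vector spaces
$W=\bigoplus_{\alpha\in I}W_{\alpha}$ with a nilpotent operator $t$ preserving
each $W_\alpha$. Its simple objects are the lines $K_{\alpha}$, placed in
degree $\alpha$. For $W$ in ${\cal N}$ and $V$ in $\Bal$ we set
$$\Ind(W)=\bigoplus_{\alpha\in I}A\otimes_{K[t_{\alpha}]}W_{\alpha},\qquad
N(V)=\bigoplus_{\alpha\in I}N_{\alpha}(V),$$
where $N_{\alpha}(V)=\bigcup_{l}\ker(t_{\alpha}^l:V\to V)$. In both formulas
$t$ is identified with $t_{\alpha}$ in degree $\alpha$.

\begin{thm}
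a) The functors $\Ind$ and $N$ are mutually inverse equivalences between
${\cal N}$ and $\Bal$.

b) The module $\Ind(W)$ is integral if and only if $W_{(\lambda,a)}=0$ whenever
$\lambda\ne0$.

c) The category $\Bal$ is equivalent to $\bigoplus_{\lambda\in\Q}\Bf$, that is,
to the category of $\Q$-graded objects of $\Bf$.
\end{thm}

{\it Proof. Step 1. A triangular system.}
Fix $\alpha=(k/n,a)\in\Q\times K^{\ast}$ and write $u=u_{k/n}$, $E=E_{\alpha}$.
Define the {\it weight} of the monomial $z^i\xi^j$ to be $ni+kj$. Weights add
under multiplication, and a monomial $x$ of weight $d$ satisfies $ux=q^dxu$.
Since $k$ and $n$ are coprime, the monomials of the same weight as $x$ are, up
to scalars, the $xu^s$ with $s\in\Z$. For the same reason each $m\in\Z$ is the
weight of exactly one monomial $z^i\xi^j$ with $0\le j<n$. Let $e_m\in E$ be
its class.

Then $E$ is the space of series $\sum_m c_me_m$, where $c_m\in K$ and $c_m=0$
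for $m\ll0$. Elements of $A$ are $z$-adically continuous, so they act on these
series term by term. From $ue_0=ae_0$ we get
\begin{equation}\label{shift}
ue_m=aq^me_m,\qquad xe_m\in K^{\ast}e_{m+d}
\quad\text{for a monomial $x$ of weight $d$.}
\end{equation}

Let $0\ne P\in A$, and let $d$ be the lowest weight of a monomial occurring in
$P$. The terms of weight $d$ add up to $x\,p(u)$, where $x$ is a monomial of
weight $d$ and $p$ is a polynomial over $K$ with $p(0)\neq0$. The polynomial
$p$ does not depend on $a$, and it is constant exactly when $P$ has a single
term of weight $d$. By (\ref{shift}),
\begin{equation}\label{tri}
Pe_m\in\gamma_m\,p(aq^m)\,e_{m+d}+E_{>m+d},\qquad\gamma_m\in K^{\ast},
\end{equation}
where $E_{>s}$ is the space of series $\sum_{m>s}c_me_m$. Solving for the
coefficients one after another, we conclude:
\begin{equation}\label{bij}
\text{if $p(aq^m)\ne0$ for all $m>s$, then $P:E_{>s}\to E_{>s+d}$ is bijective.}
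\end{equation}

{\it Step 2. Simple objects.} We apply (\ref{bij}) twice.

\begin{lmm}
Let $\alpha,\beta\in I$. If $\beta\ne\alpha$, then $t_{\beta}$ is bijective on
$E_{\alpha}$. The operator $t_{\alpha}$ kills $e_0$ and is bijective on the
complementary subspace $\{c_0=0\}$. In particular
$N(E_{\alpha})=Ke_0\simeq K_{\alpha}$.
\end{lmm}

{\it Proof.} Let $\alpha=(k/n,a)$ and $\beta=(k'/n',b)$. If $k'/n'\neq k/n$,
the two terms of $t_{\beta}$ have different weights, namely $kn'-k'n$ and $0$.
So for $P=t_\beta$ the polynomial $p$ is constant, and (\ref{bij}) applies for
every $s$. If $k'/n'=k/n$, then $t_{\beta}e_m=(aq^m-b)e_m$. As $a,b\in\Sigma$,
this vanishes exactly when $a=b$ and $m=0$. $\blacksquare$

\begin{lmm}
Every simple object $V$ of $\Bal$ is isomorphic to $E_{\alpha}$ for some
$\alpha\in I$.
\end{lmm}

{\it Proof.} Take $0\neq v\in V$ and a non-zero $P=\sum_{j=0}^rf_j\xi^j$ with
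$Pv=0$ and $r$ minimal. Then $r\ge1$ and $f_0f_r\ne0$. The surjection
$A/AP\to V$, $1\mapsto v$, is an isomorphism, since $v,\dots,\xi^{r-1}v$ are
independent over $F$. Put
$$\lambda=\frac kn=\max_{j>0,\ f_j\ne0}\frac{\ord f_0-\ord f_j}{j}.$$
The lowest weight in $f_j\xi^j$ is $n(\ord f_j+j\lambda)$. Its minimum $d$ is
attained at $j=0$ and at some $j>0$. The latter $j$ is then divisible by $n$.
Hence $r\ge n$, and the polynomial $p$ is not constant.

The roots of $p$ are non-zero and finite in number. Since $q$ has infinite
order, we can choose a root $a$ such that $p(aq^m)\ne0$ for all $m>0$. In
$E=E_{(\lambda,a)}$, formulas (\ref{tri}) and (\ref{bij}) give
$$Pe_0\in E_{>d}=P(E_{>0}).$$
So $P$ kills a vector of $e_0+E_{>0}$, and this vector defines a non-zero
morphism $V=A/AP\to E$. It is injective because $V$ is simple, and then
bijective because $r\ge n$.

Finally, choose $m$ with $aq^m\in\Sigma$. The eigenvector $e_m$ defines a
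non-zero morphism $E_{(\lambda,aq^m)}\to E\simeq V$. It is onto because $V$ is
simple, and both sides have dimension $n$. $\blacksquare$

\medskip

{\it Step 3. Exactness.} Having no zero divisors, $A$ is a torsion-free, hence
flat, right module over the polynomial ring $K[t_{\alpha}]$. So $\Ind$ is
exact. Since $\Ind(K_{\alpha})=E_{\alpha}$, it takes values in $\Bal$.

Next, regard an object $V$ of $\Bal$ merely as a $K[t]$-module, with $t$ acting
as $t_{\alpha}$, $\alpha\in I$. Then $N_{\alpha}(V)$ is the kernel of the
localization map $V\to K[t,t^{-1}]\otimes_{K[t]}V$. Let $Q_{\alpha}(V)$ be the
cokernel. Localization is exact, so for an exact sequence
$0\to V'\to V\to V''\to0$ the snake lemma gives an exact sequence
$$0\to N_{\alpha}(V')\to N_{\alpha}(V)\to N_{\alpha}(V'')\to
Q_{\alpha}(V')\to Q_{\alpha}(V)\to Q_{\alpha}(V'').$$
By Lemmas 1 and 2, $Q_{\alpha}$ vanishes on simple objects. By induction on the
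length it vanishes on all objects. Thus $N$ is exact. By the same lemmas
$\dim_KN(V)$ is the length of $V$, so $N$ takes values in ${\cal N}$.

\medskip

{\it Step 4. The equivalence.} The functor $\Ind$ is left adjoint to $N$, since
$$\Hom_A(A\otimes_{K[t_{\alpha}]}W_{\alpha},V)=
\Hom_{K[t_{\alpha}]}(W_{\alpha},V)=
\Hom_{K[t_{\alpha}]}(W_{\alpha},N_{\alpha}(V)).$$
By Lemma 1 the adjunction maps $W\to N(\Ind W)$ and $\Ind(NV)\to V$ are
isomorphisms for $W=K_{\alpha}$ and $V=E_{\alpha}$. By Lemma 2 this covers all
simple objects. Both functors are exact, so the five lemma and induction on the
length show that these maps are always isomorphisms. This proves a).

\medskip

{\it Step 5. Integral objects.} If $W$ is concentrated in $\lambda=0$, then
$\Ind(W)=F\otimes_KW$, where $\xi$ acts on $W_{(0,a)}$ by the invertible
operator $a+t$. The lattice $L=K[[z]]\otimes_KW$ satisfies $\xi L=L$.

Conversely, suppose that $V$ has a lattice with $\xi L=L$, and that
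$N_{(k/n,a)}(V)\ne0$. Choose $v\neq0$ with $u_{k/n}v=av$. Since
$u_{k/n}(z^iL)=z^{i-k}L$, we have $v\in z^iL$ if and only if $v\in z^{i-k}L$.
The set of such $i$ is non-empty and bounded above, so $k=0$. This proves b).

The category ${\cal N}$ is the direct sum, over $\lambda\in\Q$, of copies of
its part with $\lambda=0$. By a) and b) that part is equivalent to $\Bf$, and
c) follows. $\blacksquare$

\begin{rmk}
{\rm The recursion in Lemma 2, including the choice of the root $a$, is the
classical construction of a formal solution, which goes back to Adams [Ad] (see
[DV], Section 2.3). The closest earlier work is [PR]. Its Proposition 1.3 also
identifies a simple module by an embedding and a dimension count, and its
Section 1.4 uses the generalized eigenspaces of $z^{-k}\xi^n$ for pure modules
whose structure has already been determined. For integer slopes Lemma 1 is a
familiar computation (cf. [SG], Section 2.1). The modules $E_{\alpha}$ are
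analogs of the standard modules of Dieudonn\'e and Manin [Ma], as in [SV], and
an approach to formal differential operators modelled on linear algebra can be
found in [KW]. What we have not seen elsewhere is the use of $N$ as an exact
functor on the whole category, before any decomposition is known.}
\end{rmk}

\subsection{Indecomposable objects and slopes}

Parts a) and b) contain the description of $\Bf$ from [BG] (Theorem 3 of [SV]).
The Jordan normal form of $t$ gives the following list.

\begin{cor}
Every object of $\Bal$ is a direct sum of indecomposable modules
$A/A(z^{-k}\xi^n-a)^l$ with $(k/n,a)\in I$ and $l\ge1$. The triples $(k/n,a,l)$
are unique up to order.
\end{cor}

The category ${\cal N}$ depends only on $K$ and the cardinality of $\Sigma$, so
we also recover Corollary 2 of [SV].

\begin{cor}
For $K=\C$ the categories $\Bal$, with $q$ not a root of unity, are all
equivalent.
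\end{cor}

\begin{rmk}
{\rm 1) Our grading is the usual one by slopes. Indeed, let $u=u_{k/n}$. The
elements $\xi^ju^i$ with $0\le j<n$ and $0\le i<l$ form an $F$-basis of
$A/A(u-a)^l$. The lattice $L$ which they span satisfies $uL=L$, that is,
$\xi^nL=z^kL$.

2) Corollary 1 of [SV] is printed with $(\xi^n-az^k)^l$ in place of $(u-a)^l$.
The difference matters, because
$$(\xi^n-az^k)^l=z^{kl}\prod_{i=0}^{l-1}(q^{ikn}u-a).$$
For $k\ne0$ the product has distinct roots, so the corresponding module is
semisimple and does not give a Jordan block of size $l>1$.}
\end{rmk}

\section{Remarks about the analytic case}

The two proofs below do not use Section 2. They stay close to those of [SV],
with one change in each.

\subsection{Quotients of Stein spaces}

Let $X$ be a Stein space over $\C$ or a non-archimedean local field. Let $G$
act freely on $X$, with quotient $\pi:X\to Y$ a projective variety. As in [SV]
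we use three standard facts. The functor $\pi^{\ast}$ identifies $Coh(Y)$ with
the category of $G$-equivariant coherent sheaves on $X$ (descent and GAGA). The
functor $\Gamma=\Gamma(X,\cdot)$ is exact on coherent sheaves (Theorem B of
Cartan and of Kiehl [Ki]). Every coherent sheaf on $Y$ is the cokernel of a map
between finite sums of sheaves $\OO(-m)$, $m\ge0$ (Serre).

Theorem 2 of [SV] is the following statement under the extra assumption that
$\pi^{\ast}\OO(1)$ is trivial. The usual splitting argument for vector bundles
on Stein spaces (cf. [Fo]) makes the assumption unnecessary.

\begin{thm}
The functor $\Gamma\circ\pi^{\ast}$ is an equivalence from $Coh(Y)$ to the
category of $\OO(X)\rtimes G$-modules finitely presented over $\OO(X)$.
\end{thm}

{\it Proof.} The adjoint functors
$M\mapsto\widetilde M=\OO_X\otimes_{\OO(X)}M$ and $\Gamma$ exchange $\OO(X)$
and $\OO_X$, and are right exact on modules and on coherent sheaves
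respectively. Hence $M\simeq\Gamma(\widetilde M)$ for finitely presented $M$.
Likewise, if ${\cal F}$ is the cokernel of a map between direct summands of
free sheaves of finite rank, then $\Gamma({\cal F})$ is finitely presented and
$\widetilde{\Gamma({\cal F})}\simeq{\cal F}$.

Every pull-back of a coherent sheaf on $Y$ has this form. Indeed, for $m\geq0$
the line bundle ${\cal L}=\pi^{\ast}\OO(m)$ is a quotient of some $\OO_X^r$.
The surjection splits because
$\Hom({\cal L},\cdot)=\Gamma({\cal L}^{-1}\otimes\cdot)$ is exact. By duality
${\cal L}^{-1}$ is a summand of $\OO_X^r$ too. Both functors and the adjunction
maps commute with automorphisms of $X$, so they match equivariant structures
with semilinear $G$-actions. $\blacksquare$

\subsection{Isomorphisms of quantum elliptic curves}

Let $L\subset\C$ be a subgroup isomorphic to $\Z^2$, and let $\OO$ be the
algebra of entire functions. Put $C_L=\bigoplus_{l\in L}\OO e_l$, where
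$e_le_{l'}=e_{l+l'}$ and $e_lf(z)=f(z+l)e_l$. Let
$G_L=\{c\in\C^{\ast}:cL=L\}$ and $Pic_L=H^1(L,\OO^{\ast})$. The next statement
is Theorem 5 of [SV]. We recognize $\OO$ inside $C_L$ by the divisibility of
its units.

\begin{thm}
A continuous isomorphism of algebras $C_L\to C_{L'}$ exists if and only if
$L=cL'$ for some $c\in\C^{\ast}$. The continuous automorphisms of $C_L$ modulo
the inner ones form the group $Pic_L\rtimes(\C/L\rtimes G_L)$.
\end{thm}

{\it Proof.} Order $L$ lexicographically. Comparing extreme terms in a product,
we see that the units of $C_L$ are the $fe_l$ with $f\in\OO^{\ast}=\exp\OO$.
Those having roots of every order form the group $\OO^{\ast}$. Its centralizer
is $\OO$, as one sees by commuting with the functions $\exp(cz)$.

So a continuous isomorphism $\varphi:C_L\to C_{L'}$ maps $\OO$ onto $\OO$, and
$\varphi(f)=f\circ g$ with $g=\varphi(z)$. Since $z$ is in the image, $g$ is
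injective, whence $g=cz+b$ with $c\neq 0$. Write $\varphi(e_l)=f_le_{l'}$; the
map $l\mapsto l'$ is onto $L'$. Applying $\varphi$ to $e_lze_l^{-1}=z+l$ gives
$l=cl'$, so $L=cL'$. Conversely, each $g=cz+b$ with $L=cL'$ defines an
isomorphism $fe_l\mapsto(f\circ g)e_{l/c}$.

For $L=L'$ these maps form a group $\C\rtimes G_L$. It is complementary to the
normal subgroup of automorphisms fixing $\OO$ pointwise. The latter are the
maps $e_l\mapsto f_le_l$, where $(f_l)$ is a cocycle with values in
$\OO^{\ast}$. Conjugations by $\OO^{\ast}$ give the coboundaries, and
conjugations by the $e_l$ give the subgroup $L\subset\C$. Dividing by them we
obtain the stated group. $\blacksquare$

\vspace{10mm}

{\bf References}

\vspace{3mm}

[Ad] C. R. Adams, On the linear ordinary $q$-difference equation.
Ann. of Math. 30 (1928/29), 195--205.

\vspace{2mm}

[BG] V. Baranovsky, V. Ginzburg, Conjugacy classes in loop groups and
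$G$-bundles on elliptic curves. Int. Math. Res. Notices 15 (1996), 733--751.

\vspace{2mm}

[BP] T. Bridgeland, M. van der Put, Riemann--Hilbert for linear $q$-difference
equations, arXiv:2612.33045.

\vspace{2mm}

[DV] L. Di Vizio, Local analytic classification of $q$-difference equations
with $|q|=1$, arXiv:0802.4223.

\vspace{2mm}

[Fo] O. Forster, Zur Theorie der Steinschen Algebren und Moduln.
Math. Z. 97 (1967), 376--405.

\vspace{2mm}

[Ki] R. Kiehl, Theorem A und Theorem B in der nichtarchimedischen
Funktionentheorie. Invent. Math. 2 (1967), 256--273.

\vspace{2mm}

[KW] M. Kamgarpour, S. Weatherhog, Jordan decomposition for formal
$G$-connections, arXiv:1702.03608.

\vspace{2mm}

[Ma] Yu. Manin, The theory of commutative formal groups over fields of finite
characteristic. Russian Math. Surveys 18 (1963), no. 6.

\vspace{2mm}

[PR] M. van der Put, M. Reversat, Galois theory of $q$-difference equations,
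math/0507098.

\vspace{2mm}

[Sa] J. Sauloy, La filtration canonique par les pentes d'un module aux
$q$-diff\'erences et le gradu\'e associ\'e, math/0210430.

\vspace{2mm}

[SG] E. de Shalit, J. Guti\'errez, On the structure of certain
$\Gamma$-difference modules, arXiv:2012.12353.

\vspace{2mm}

[SV] Y. Soibelman, V. Vologodsky, Non-commutative compactifications and
elliptic curves, math/0205117.

\end{document}
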